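# The archimedean Flicker–Rallis period by Fourier inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Wang proved that the Flicker–Rallis period on an even-weight principal series of $\mathrm{GL}_n(\mathbb C)$ is $\pi^{n/2}/\Gamma(n/2)$ times the average over $O(n)$. He deduced its exact value on cohomological minimal $K$-types. We prove both results by induction on $n$, using a partition of unity and Fourier inversion on $\mathbb R^{n-1}$. The only analytic theorem quoted is the one that defines the Jacquet integral. The constant appears as the volume of real projective space.

## 1. Introduction

### Conventions

We use the normalizations of [W]. Let $G_n=\mathrm{GL}_n(\mathbb C)$ and $H_n=\mathrm{GL}_n(\mathbb R)$. Let $N_n\subset G_n$ be the upper unipotent subgroup, and let $w_n$ be the antidiagonal permutation matrix. Embed $G_{n-1}$ in $G_n$ by $g\mapsto\operatorname{diag}(g,1)$.

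Throughout, $|\cdot|$ is the ordinary absolute value. Put
$$\chi(t)=t/|t|,\qquad \psi(t)=e^{-4\pi i\operatorname{Im}t},\qquad \psi(u)=\psi\Big(\sum_j u_{j,j+1}\Big)\quad(u\in N_n).$$
The measure on $\mathbb C$ is twice Lebesgue measure, and $N_n$ has the product measure. Compact groups have volume $1$. The invariant measure on $Y_m=N_m(\mathbb R)\backslash H_m$ is
$$\int_{Y_m}\varphi(h)\,dh=\int_{(\mathbb R^\times)^m}\int_{O(m)}\varphi(ak)\,dk\,\prod_{j=1}^m|a_j|^{2j-m-1}\frac{da_j}{|a_j|}.\tag{1}$$

For $\lambda\in\mathbb Z^n$, let $I_\lambda$ be the space of smooth functions $f$ on $G_n$ with
$$f(bg)=\prod_j\chi(b_{jj})^{\lambda_j}|b_{jj}|^{n+1-2j}\,f(g)\qquad(b\text{ upper triangular}).$$
The Jacquet integral $\mathcal Jf(g)=\int_{N_n}f(w_nug)\bar\psi(u)\,du$ is defined by holomorphic continuation in the inducing parameters. Finally, put
$$c_n=\frac{\pi^{n/2}}{\Gamma(n/2)}=\tfrac12\operatorname{vol}(S^{n-1}).$$

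### The theorems

**Theorem A.** *Suppose that $\lambda_j\equiv\varepsilon\pmod 2$ for all $j$, where $\varepsilon\in\{0,1\}$. For every $f\in I_\lambda$,*
$$\int_{Y_{n-1}}\mathcal Jf(h)\operatorname{sgn}(\det h)^\varepsilon\,dh=c_n\int_{O(n)}f(w_nk)\det(k)^\varepsilon\,dk,$$
*and the integral on the left converges absolutely.*

For $\varepsilon=0$ this is [W, Theorem 1.1]. The general case is [W, Corollary 3.4].

**Theorem B.** *Suppose also that $\lambda$ is dominant. Let $S\in V_\lambda$ be the $(O(n),\det^\varepsilon)$-eigenvector normalized by the pairing of Hara–Miyazaki–Namikawa, and let $f_S\in I_\lambda$ be its image under their embedding (see §5). Then*
$$\int_{Y_{n-1}}\mathcal Jf_S(h)\operatorname{sgn}(\det h)^\varepsilon\,dh=c_n.$$

For $\lambda=2\mu^\vee+2\rho_n$ this is the formula $J_n(\mu)=\pi^{n/2}/\Gamma(n/2)$ of [W, Theorem 1.2].

### Previous work

Wang shows that the two sides of Theorem A are proportional, and then evaluates both on a newform. His proof uses:

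- multiplicity one for $(G_n,H_n)$, due to Aizenbud–Gourevitch [AG];
- Kemarsky's theorem that, on a distinguished irreducible representation, mirabolic invariance implies $H_n$-invariance [K];
- Humphries's explicit archimedean newforms [H];
- the convergence lemma, spherical Asai integral and newform period formula of Humphries–Jo [HJ].

For Theorem B he also uses the Cartan–Helgason theorem.

Earlier, Beuzart-Plessis, Chaudouard and Zydor [BCZ, Chapter 9] compared the Whittaker period with the Flicker–Rallis intertwining period for more general induced representations, with their own measures. They use a local unfolding inspired by [FLO, Appendix A].

Lin and She [LS] evaluate the whole Asai zeta integral on particular vectors in the minimal $K$-type. They combine a Godement recursion with the Asai functional equation, growth estimates and an asymptotic calculation.

### What is new

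The theorems are Wang's. The contribution here is a direct proof that needs none of the results just listed.

The formal calculation in §4 is an unfolding in the spirit of [FLO, BCZ]. The new point is that one elementary estimate, proved in §3, makes it absolutely convergent for *every* smooth vector. So there is no need to prove proportionality first, to choose a test vector, or to compute an $L$-factor. Convergence and $H_n$-invariance of the period come out of the same induction.

The partition of unity behind the estimate is a form of the Godement sections of Jacquet [J, §7].

## 2. Passing from $G_n$ to $G_{n-1}$

It is convenient to absorb $w_n$ and the sign character. Fix even integers $\kappa_1,\dots,\kappa_n$. For $0\le s\le 1/n$ put $\eta_j(t)=\chi(t)^{\kappa_j}|t|^{js}$. Let $I_n(s)$ be the space of smooth functions $F$ on $G_n$ with
$$F(bg)=\prod_j\eta_j(b_{jj})|b_{jj}|^{2j-n-1}\,F(g)\qquad(b\text{ lower triangular}).\tag{2}$$
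Write $gF$ for the right translate $x\mapsto F(xg)$, and put
$$W_F(g)=\int_{N_n}F(ug)\bar\psi(u)\,du .$$

Restriction to $U(n)$ identifies all the $I_n(s)$ with one Fréchet space. Let $\|F\|_r$ be the $C^r$ norm on $U(n)$. By the Iwasawa decomposition, it controls the derivatives of $F$ of order at most $r$ on any compact subset of $G_n$, uniformly in $s$.

We quote the standard fact that gives the Jacquet integral its meaning [Wal, Theorem 15.4.1].

> The integral $W_F(g)$ converges absolutely for $s>0$. The maps $F|_{U(n)}\mapsto W_F(1)$ extend to a weakly holomorphic family of continuous linear forms, indexed by $s\in\mathbb C$.

By Banach–Steinhaus, $W_F(g)=W_{gF}(1)$ is jointly continuous in $(s,F,g)$, including at $s=0$. It satisfies $W_F(ug)=\psi(u)W_F(g)$ for $u\in N_n$.

For $F\in I_n(0)$ define
$$P_n(F)=\int_{Y_{n-1}}W_F(h)\,dh,\qquad C_n(F)=\int_{O(n)}F(k)\,dk.$$
Given $f$ as in Theorem A, put $F(g)=\chi(\det g)^\varepsilon f(w_ng)$. Then $F\in I_n(0)$ with $\kappa_j=\lambda_{n+1-j}+\varepsilon$, and $W_F(g)=\chi(\det g)^\varepsilon\mathcal Jf(g)$. So Theorem A says that $P_n$ converges absolutely and
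$$P_n=c_nC_n.\tag{3}$$

**The recursion.** From now on $m=n-1$, and $e=(0,\dots,0,1)$ is a row of length $m$. For $F\in I_n(s)$ and a column $z\in\mathbb C^m$, put
$$F'(g)=|\det g|\,F(g)\quad(g\in G_m),\qquad u(z)=\begin{pmatrix}1_m&z\\0&1\end{pmatrix},\qquad F_z=(u(z)F)'.$$
By (2), $F'$ and $F_z$ belong to $I_m(s)$.

Fix $g\in G_m$, and write the variable in $N_n$ as $u'u(gz)$ with $u'\in N_m$. The map $z\mapsto gz$ has Jacobian $|\det g|^2$, and $u(gz)g=gu(z)$. For $s>0$, Fubini's theorem therefore gives the absolutely convergent formula
$$W_F(g)=|\det g|\int_{\mathbb C^m}W_{F_z}(g)\,\bar\psi(egz)\,dz.\tag{4}$$

**The partition of unity.** Let $\beta_0\ge0$ be a nonzero smooth function with compact support in the cone of positive definite Hermitian $m\times m$ matrices. For a complex $m\times n$ matrix $X$, put $\beta(X)=\beta_0(XX^*)$. Thus $\beta$ is smooth, right $U(n)$-invariant, and supported on a compact set of matrices of rank $m$.

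The group $G_m\times U(n)$ acts transitively on the matrices of rank $m$. Hence the Haar integral $\int_{G_m}\beta(yX)\,dy$ is the same for all such $X$. Taking $X=(1_m,0)$ shows that it is finite and positive. Scale $\beta$ to make it $1$. Then
$$\int_{G_m}\beta(y,yz)\,dy=1\qquad(z\in\mathbb C^m).\tag{5}$$
For $y,g\in G_m$ define
$$\Psi(y,g)=|\det g|\int_{\mathbb C^m}\beta(y,yz)\,W_{F_z}(g)\,\bar\psi(egz)\,dz.\tag{6}$$
For each $y$ the integrand has compact support in $z$, so (6) also makes sense at $s=0$.

## 3. The estimate

Write $g\in G_m$ as $uak$, with $u\in N_m$, $a$ positive diagonal and $k\in U(m)$. For $\nu\in\{\pm\frac12\}^m$ put
$$D_\nu(g)=\prod_{j=1}^m a_j^{\,m+1-2j+\nu_j}.$$
Constants implied by $\ll$ depend only on $n$, $\kappa$ and the chosen cutoff functions.

**Proposition.** *For each $n\ge1$ there is an $r$ such that, for all $0\le s\le1/n$, $F\in I_n(s)$, $g\in G_m$ and $\nu$,*
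$$|W_F(g)|\ll\|F\|_r\,D_\nu(g).\tag{7}$$
*More precisely, for $n\ge2$,*
$$W_F(g)=\int_{G_m}\Psi(y,g)\,dy,\qquad \int_{G_m}|\Psi(y,g)|\,dy\ll\|F\|_r\,D_\nu(g).\tag{8}$$

*Proof.* For $n=1$ the group $G_0$ is trivial and $W_F=F$, so (7) holds. Assume (7) for $I_m(s)$, with index $r$. We prove (8) for $I_n(s)$, with index $r+2m$.

*Step 1: integration by parts.* Given $X$ of rank $m$, append the unique last row that is Hermitian-orthogonal to the rows of $X$ and gives determinant $1$. The resulting matrix $\tilde X$ depends smoothly on $X$. Put
$$\Phi_X=\beta(X)\,(\tilde XF)'\in I_m(s),$$
and put $\Phi_X=0$ if $X$ has smaller rank. For a row $\xi\in\mathbb C^m$ let
$$\hat\Phi(y,\xi)=\int_{\mathbb C^m}\Phi_{(y,v)}\,\bar\psi(\xi v)\,dv\in I_m(s).$$
Since $\beta$ has compact support, $\hat\Phi(y,\xi)$ vanishes unless the Hilbert–Schmidt norm $\|y\|$ is at most a constant $R$. Integrating by parts $2m$ times in $v$ gives
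$$\|\hat\Phi(y,\xi)\|_r\ll\|F\|_{r+2m}\,(1+|\xi|^2)^{-m}.\tag{9}$$

Let $X=(y,yz)$ and $\gamma\in G_m$. The matrices $\gamma y\,u(z)$ and $\gamma\tilde X$ have the same first $m$ rows. Comparing determinants,
$$\gamma y\,u(z)=\begin{pmatrix}1_m&0\\ *&\det y\end{pmatrix}\gamma\tilde X.$$
So (2) gives $\beta(X)F_z(\gamma y)=\eta_n(\det y)|\det y|^{m+1}\Phi_X(\gamma)$. Insert this in (6) and substitute $v=yz$:
$$\Psi(y,\gamma y)=\eta_n(\det y)\,|\det y|^m\,|\det\gamma|\;W_{\hat\Phi(y,e\gamma)}(\gamma).\tag{10}$$

*Step 2: the induction hypothesis.* Write $\gamma=uak$ and put $t=a_m=|e\gamma|$, so that $a/t\in G_{m-1}$. The scalar $t$ acts on $I_m(s)$ by $t^\sigma$, where $\sigma=smn/2\in[0,m/2]$. For any $F_1\in I_m(s)$, apply (7) to $kF_1$ at $a/t$. Since $\sum_{j<m}(m-2j)=0$, we get
$$|\det\gamma|\,|W_{F_1}(\gamma)|\ll\|F_1\|_r\,(\det a)\,t^\sigma\prod_{j<m}(a_j/t)^{m-2j+\nu_j}=\|F_1\|_r\,D_\nu(\gamma)\,t^{d},$$
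where $d=m+\sigma-\sum_{j\le m}\nu_j$.

We have $0\le d\le2m$, so $t^d\le(1+t^2)^m$. Also, $|\eta_n(\det y)|=|\det y|^{ns}$ is bounded for $\|y\|\le R$. Thus (9) and (10) give
$$|\Psi(y,g)|\ll\|F\|_{r+2m}\;\mathbf 1_{\|y\|\le R}\;|\det y|^m\,D_\nu(gy^{-1}).\tag{11}$$

*Step 3: integration in $y$.* Put
$$M(g)=\int_{\|y\|\le R}|\det y|^m\,D_\nu(gy^{-1})\,dy.$$
The substitution $y\mapsto yk$ shows that $M(uak)=D_\nu(a)M(1)$.

To see that $M(1)$ is finite, write $y=kb$, with $k\in U(m)$ and $b$ upper triangular with positive diagonal. Up to a constant, Haar measure is $\prod_j b_{jj}^{1-2j}\,db\,dk$, where $db$ is Lebesgue measure on the entries of $b$. Therefore
$$M(1)\ll\int_{\|b\|\le R}\prod_j b_{jj}^{\,m-(m+1-2j+\nu_j)+(1-2j)}\,db=\int_{\|b\|\le R}\prod_j b_{jj}^{-\nu_j}\,db<\infty.$$
This proves the bound in (8).

For $s>0$, the equality in (8) follows from (4), (5) and Fubini's theorem. Now fix $F|_{U(n)}$ and let $s\to0$. Both $W_F(g)$ and $\Psi(y,g)$ are continuous in $s$, and the majorant in (11) does not depend on $s$. Dominated convergence gives the equality at $s=0$. ∎

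By (1),
$$\int_{Y_m}\min_\nu D_\nu(h)\,dh=\Big(\int_{\mathbb R^\times}\min(|a|,|a|^{-1})^{1/2}\,\frac{da}{|a|}\Big)^m<\infty.$$
So, for $F\in I_n(0)$, the Proposition gives
$$\int_{Y_m}|W_F(h)|\,dh\le\int_{Y_m}\int_{G_m}|\Psi(y,h)|\,dy\,dh\ll\|F\|_r.\tag{12}$$
In particular, $P_n$ converges absolutely.

## 4. Proof of Theorem A

Now $s=0$. Real scalars act trivially, because the $\kappa_j$ are even.

We prove (3) by induction. For $n=1$ the space $Y_0$ is a point, $c_1=1$, and both sides equal $F(1)$. Let $n\ge2$ and assume $P_m=c_mC_m$.

*Step 1: Fourier inversion.* By (8) and (12),
$$P_n(F)=\int_{G_m}\int_{Y_m}\Psi(y,h)\,dh\,dy.\tag{13}$$
The inner integral converges absolutely for almost every $y$. Fix such a $y$, and put
$$\varphi_y(z)=\beta(y,yz)\,C_m(F_z),\qquad \hat\varphi_y(\xi)=\int_{\mathbb C^m}\varphi_y(z)\,\bar\psi(\xi z)\,dz.$$
The function $\varphi_y$ is smooth and has compact support.

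Factoring out the last diagonal entry in (1) gives the integration formula
$$|\det h|\,dh=dh'\,dk\,|t|^{m-1}dt\qquad(h=h'tk,\ \ h'\in Y_{m-1},\ t\in\mathbb R^\times,\ k\in O(m)).$$
In (6), the row $eh=tek$ does not depend on $h'$. We may therefore move the integral over $h'$ inside, onto $W_{F_z}$. The interchange is justified by (12) one rank lower, since $z$ ranges over a compact set; for $m=1$ there is nothing to interchange. The induction hypothesis gives
$$\int_{Y_{m-1}}W_{F_z}(h'tk)\,dh'=P_m(kF_z)=c_mC_m(F_z).$$
Consequently
$$
\begin{aligned}
\int_{Y_m}\Psi(y,h)\,dh
&=c_m\int_{\mathbb R^\times}\int_{O(m)}\hat\varphi_y(tek)\,dk\,|t|^{m-1}dt\\
&=\int_{\mathbb R^m}\hat\varphi_y(\xi)\,d\xi
=\int_{\mathbb R^m}\varphi_y(x)\,dx.
\end{aligned}
$$
The second equality is polar coordinates, as $c_m=\frac12\operatorname{vol}(S^{m-1})$. The third is Fourier inversion in $\operatorname{Im}z$. Indeed, for $z=x+ix'/2$ and real $\xi$ we have $dz=dx\,dx'$ and $\bar\psi(\xi z)=e^{2\pi i\xi x'}$. Thus (13) becomes
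$$P_n(F)=\int_{G_m}\int_{\mathbb R^m}\beta(y,yx)\,C_m(F_x)\,dx\,dy.\tag{14}$$

*Step 2: from $\mathbb R^m$ to the hemisphere.* First, $C_m$ is $H_m$-invariant. It is invariant under $O(m)$ and real scalars. It also equals $P_m/c_m$, which by its definition is invariant under real matrices with last row $e$. These subgroups generate $H_m$.

For $g\in H_n$ put $\Theta(g)=|\det g|\,C_m\big((gF)'\big)$. Let $p=\begin{pmatrix}h&0\\ *&t\end{pmatrix}\in H_n$, with $h\in H_m$. By (2),
$$(pgF)'=|t|^m|\det h|^{-1}\;h\big((gF)'\big),\qquad\text{so}\qquad \Theta(pg)=|t|^n\,\Theta(g).$$
Hence $\Theta(g)=\theta(v)$, where $v$ is the last column of $g^{-1}$ and $\theta$ is a continuous even function on $\mathbb R^n\setminus\{0\}$, homogeneous of degree $-n$. In particular,
$$C_m(F_x)=\Theta(u(x))=\theta(-x,1).$$

This is integrable on $\mathbb R^m$, so we may integrate over $y$ first in (14) and use (5). Radial projection of the hyperplane $\{(-x,1)\}$ onto the upper unit hemisphere has Jacobian $(1+|x|^2)^{-n/2}$. Therefore
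$$P_n(F)=\int_{\mathbb R^m}\theta(-x,1)\,dx=\frac12\int_{S^{n-1}}\theta=c_n\int_{O(n)}\Theta(k)\,dk.$$
For $k\in O(n)$ we have $\Theta(k)=\int_{O(m)}F(k'k)\,dk'$. So the right side is $c_nC_n(F)$. This proves (3), and with it Theorem A. ∎

## 5. Proof of Theorem B

**Definitions.** We recall the normalizations of [HMN], as reproduced in [W, §4]. Put $\lambda_{n+1}=0$ and $\lambda^\vee=(-\lambda_n,\dots,-\lambda_1)$.

Let $\Delta_j(g)$ be the minor of $g$ on the first $j$ rows and first $j$ columns. Let $\Delta_j^-(g)$ be the minor on the first $j$ rows and last $j$ columns. Put
$$E_\lambda=\prod_{j=1}^n\Delta_j^{\lambda_j-\lambda_{j+1}},\qquad L_\lambda=\prod_{j=1}^n(\Delta_j^-)^{\lambda_j-\lambda_{j+1}}.$$
The right translates of $E_\lambda$ span the irreducible representation $V_\lambda$. Its highest and lowest weight vectors are $E_\lambda$ and $L_\lambda$.

- The $U(n)$-invariant Hermitian form on $V_\lambda$ is normalized by $(E_\lambda,E_\lambda)=1$. The section $f_v=f_{B_n,\lambda,0}(v)\in I_\lambda$ is defined by $f_v(k)=(kv,E_\lambda)$ for $k\in U(n)$ [HMN, (2.48)].
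- The invariant bilinear pairing on $V_\lambda\times V_{\lambda^\vee}$ is normalized by $\langle L_\lambda,E_{\lambda^\vee}\rangle=(-1)^q$, where $q=\sum_j(j-1)\lambda_j$. This is the defining formula [HMN, (2.33)] at the lowest Gel'fand–Tsetlin pattern.
- The vector $S\in V_\lambda$ is specified by $kS=\det(k)^\varepsilon S$ for $k\in O(n)$, and $\langle S,E_{\lambda^\vee}\rangle=1$.

**The value of the period.** Every $v\in V_\lambda$ satisfies $v(bg)=\prod_jb_{jj}^{\lambda_j}\,v(g)$ for lower triangular $b$. So evaluation at $1$ kills all weight spaces except the highest, as does $(\cdot,E_\lambda)$. Evaluation at $w_n$ kills all except the lowest, as does $\langle\cdot,E_{\lambda^\vee}\rangle$. Moreover,
$$E_\lambda(1)=1,\qquad L_\lambda(w_n)=(-1)^{\sum_j\binom j2(\lambda_j-\lambda_{j+1})}=(-1)^q.$$
It follows that
$$(v,E_\lambda)=v(1),\qquad\langle v,E_{\lambda^\vee}\rangle=v(w_n).$$
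Thus $f_v=v$ on $U(n)$, and the normalization of $S$ reads $S(w_n)=1$. For $k\in O(n)$ we obtain
$$f_S(w_nk)=S(w_nk)=\det(k)^\varepsilon.$$
The integrand on the right of Theorem A is identically $1$, so the period is $c_n$.

**Existence and uniqueness of $S$.** Suppose that an $(O(n),\det^\varepsilon)$-eigenvector vanishes at $w_n$. Then it vanishes on $O(n)$, and hence on $H_n$ by the Iwasawa decomposition. Since $H_n$ is Zariski dense in $G_n$, it is zero. So evaluation at $w_n$ is injective on the eigenspace, and it remains to find one nonzero eigenvector.

Take $v=\int_{O(n)}\det(k)^\varepsilon\,kE_\lambda\,dk$. As in [W], we use positivity. On $O(n)$ the function $\det(k)^\varepsilon E_\lambda(k)$ is a product of even powers of real minors, and it equals $1$ at the identity. Hence $v(1)>0$. ∎

## References

[AG] A. Aizenbud and D. Gourevitch, *Generalized Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of Jacquet–Rallis's theorem*, Duke Math. J. 149 (2009).

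[BCZ] R. Beuzart-Plessis, P.-H. Chaudouard and M. Zydor, *The global Gan–Gross–Prasad conjecture for unitary groups: the endoscopic case*, Publ. Math. IHÉS 135 (2022), 183–336; arXiv:2007.05601.

[FLO] B. Feigon, E. Lapid and O. Offen, *On representations distinguished by unitary groups*, Publ. Math. IHÉS 115 (2012).

[H] P. Humphries, *Archimedean newform theory for $\mathrm{GL}_n$*, J. Inst. Math. Jussieu 24 (2025).

[HJ] P. Humphries and Y. Jo, *Test vectors for Archimedean period integrals*, Publ. Mat. 68 (2024); arXiv:2112.06860.

[HMN] T. Hara, T. Miyazaki and K. Namikawa, *Uniform integrality of critical values of the Rankin–Selberg $L$-function for $\mathrm{GL}_n\times\mathrm{GL}_{n-1}$*. Formula numbers are as cited in [W].

[J] H. Jacquet, *Archimedean Rankin–Selberg integrals*, Contemp. Math. 489, Amer. Math. Soc., 2009.

[K] A. Kemarsky, *Distinguished representations of $\mathrm{GL}_n(\mathbb C)$*, Israel J. Math. 207 (2015).

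[LS] B. Lin and D. She, *Archimedean Asai zeta integrals and cohomological test vectors*, arXiv:2610.38191.

[W] Z. Wang, *Exact archimedean Flicker–Rallis periods on cohomological minimal $K$-types*, arXiv:2610.31018.

[Wal] N. Wallach, *Real Reductive Groups II*, Academic Press, 1992.
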